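\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Rono}{\R^{1,n+1}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
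\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title[Resonances at the exceptional points]{Ruelle and Quantum Resonances at the Exceptional Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a classical-quantum correspondence, valid at every value of the spectral parameter, on convex cocompact hyperbolic manifolds of dimension $n+1\ge3$. Hadfield's correspondence omits the set $-\frac n2-\frac12\N_0$. We extend it to the complement of $-n-\N_0$ and show that on $-n-\N_0$ the two sides differ by an explicit topological term.
\end{abstract}

\maketitle

\section{Introduction}

The classical link between the geodesic flow of a hyperbolic manifold and its Laplacian is Selberg's zeta function. For convex cocompact manifolds its divisor was determined by Patterson and Perry \cite{PP} and by Bunke and Olbrich \cite{BO99}, see also \cite{Olb}. Besides scattering poles, the divisor has a topological part at the non-positive integers.

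A finer question is whether the resonant states of the flow can be matched with those of the Laplacian. Dyatlov, Faure, and Guillarmou \cite{DFG} did this for compact quotients of $\Hn$, using the Laplacian on symmetric tensors. Hadfield \cite{Had20} did it for convex cocompact quotients with $n\ge2$. Both results exclude the parameters in $-\frac n2-\frac12\N_0$. Exceptional parameters have been treated for surfaces by Guillarmou, Hilgert, and Weich \cite{GHW18}, and for the first band of resonances on compact rank one spaces in \cite{GHW21} and by Arends and Hilgert \cite{AH}. For open manifolds of higher dimension the problem is raised in \cite{Had20} and, to our knowledge, has remained open. This article treats all exceptional parameters and all bands.

Let $X=\Gamma\backslash\Hn$ be a smooth oriented convex cocompact hyperbolic manifold with $n\ge2$. We call $X$ open if it is not compact.

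On the classical side, let $A$ generate the geodesic flow on $SX$. Dyatlov and Guillarmou \cite{DG} continue $(A+\lambda)^{-1}:C_c^\infty(SX)\to\mathcal D'(SX)$ meromorphically from $\Re\lambda>0$ to $\C$. The range of the residue at $\lambda_0$ is the finite dimensional space $\Res_{A,0}(\lambda_0)$ of generalised Ruelle resonant states.

On the quantum side we use the formulation of Vasy \cite{Vas} and Hadfield \cite{Had17}. Let $\widetilde M\subset\Rono$ be the open future cone together with the null rays over the domain of discontinuity $\Omega_\Gamma\subset\Sn$. Let $\Box$ be the wave operator and $E$ the Euler vector field, both acting on the Cartesian components of tensors. We define $\Res_{\Box,m}(s)$ to be the space of $\Gamma$-invariant symmetric $m$-tensors $h$ on $\widetilde M$, smooth up to the boundary, such that
\[
\Box h=0,\qquad (E+s)^jh=0\ \text{ for some } j.
\]
These are the generalised resonant states of Vasy's operator. If $\iota$ denotes contraction with the Euler field, the generalised quantum resonant states of tensor order $m$ are
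\[
\cO_m(s):=\Res_{\Box,m}(s)\cap\ker\iota .
\]
Their restrictions to $X$ are trace-free, divergence-free, outgoing, and annihilated by a power of $\nabla^*\nabla-s(n-s)-m$. For $s\notin\frac n2-\N_0$, restriction identifies $\cO_m(s)$ with the space $\Res_{\Delta,m}(s)$ as it is characterised in \cite[Lemma 7]{Had20}, see Lemma~\ref{lem:compare}. At the remaining values of $s$ the usual notions of multiplicity disagree with one another even for functions, and $\cO_m(s)$ is the notion we adopt, see Remark~\ref{rem:poles}.

For $p\ge q\ge0$ let $F_{p,q}$ be the representation of $\mathrm O(1,n+1)$ on trace-free complex tensors whose Young diagram has two rows, of lengths $p$ and $q$. It defines a flat bundle over the compactification $\overline X$. Set
\[
b_{p,q}:=\begin{cases}
\dim H^0(\partial\overline X;F_{p,q}) & \text{if $n\ge4$ is even},\\
\dim H^0(\overline X;F_{p,q})=\dim F_{p,q}^\Gamma & \text{if $n=2$ or $n$ is odd},
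\end{cases}
\]
and let $I_N$ be the set of integer pairs $p\ge q\ge0$ with $N-p-q\in2\N_0$.

\begin{theorem}\label{thm:main}
Let $X$ be open.
\begin{enumerate}
\item[(i)] If $\lambda_0\in\C\setminus(-n-\N_0)$, there is a linear isomorphism
\[
\Res_{A,0}(\lambda_0)\simeq\bigoplus_{m\in\N_0}\bigoplus_{k=0}^{\lfloor m/2\rfloor}\cO_{m-2k}(\lambda_0+m+n).
\]
\item[(ii)] If $\lambda_0=-n-N$ with $N\in\N_0$, then
\[
\dim\Res_{A,0}(\lambda_0)=\sum_{m\in\N_0}\sum_{k=0}^{\lfloor m/2\rfloor}\dim\cO_{m-2k}(\lambda_0+m+n)-\sum_{(p,q)\in I_N}b_{p,q}.
\]
\end{enumerate}
In both cases only finitely many summands are non-zero.
\end{theorem}

For $\lambda_0\notin-\frac n2-\frac12\N_0$ this is \cite[Theorem 1]{Had20}. The set excluded in (i) cannot be reduced. Indeed $b_{0,0}\ge1$, so the isomorphism fails for every $X$ when $N$ is even, and it fails for every $N$ if $\Gamma$ fixes a non-zero vector of $\Rono$. If $\Gamma$ is Zariski dense and $n$ is odd or equal to $2$, the correction is $1$ for even $N$ and $0$ for odd $N$. For even $n\ge4$ the correction at $\lambda_0=-n$ is the number of ends of $X$.

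The isomorphism in (i) involves splitting a filtration, and we do not claim that it preserves Jordan blocks. It is deduced from a canonical correspondence which does preserve them, and which has neither exceptional points nor correction terms.

\begin{theorem}\label{thm:ambient}
Let $X$ be open or compact, let $\lambda_0\in\C$, and let $m\in\N_0$ satisfy $\Re\lambda_0+m+1>0$. Put $s=\lambda_0+m+n$. There is a canonical isomorphism
\[
\Res_{A,0}(\lambda_0)\longrightarrow\{h\in\Res_{\Box,m}(s)\mid h\text{ is divergence-free on }\widetilde M\}
\]
which intertwines $A+\lambda_0$ with $E+s$.
\end{theorem}

As on surfaces \cite{GHW18}, topology forces resonances at negative integers.

\begin{corollary}\label{cor:lower}
If $X$ is open and $N\in\N_0$, then
\[
\dim\Res_{A,0}(-n-N)\ge\sum_{(p,q)\in I_N}\big(\dim H^1(\Gamma,F_{p,q})-\dim H^0(\Gamma,F_{p,q})\big).
\]
In particular, if $\Gamma$ is a Schottky group of rank $g\ge2$, then $-n-N$ is a Ruelle resonance of multiplicity at least $c_n(g-1)(N+1)^{2n}$, with $c_n>0$.
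\end{corollary}

The same proof removes the exceptional set from the multiplicity formula of \cite{DFG}. We record this for completeness. For compact $X$ these multiplicities can also be approached through the twisted Selberg zeta functions of \cite{BO95}.

\begin{corollary}\label{cor:closed}
If $X$ is compact, then for every $\lambda_0\in\C$
\[
\dim\Res_{A,0}(\lambda_0)=\sum_{m\in\N_0}\sum_{k=0}^{\lfloor m/2\rfloor}\dim\cO_{m-2k}(\lambda_0+m+n)-\mathbf 1_{-2\N}(\lambda_0)-\mathbf 1_{-n-2\N_0}(\lambda_0).
\]
Here $\dim\cO_r(s)$ is the multiplicity of $s(n-s)+r$ as an eigenvalue of $\nabla^*\nabla$ on trace-free divergence-free symmetric $r$-tensors, doubled if $s=\frac n2$.
\end{corollary}

We outline the argument. In \cite{DFG,Had20} a resonant state is differentiated along horospheres until it becomes constant on them, and a tensorial Poisson operator is applied to the result. The exceptional set arises in inverting these two steps. We start from the same observation, due to \cite{DFG}, that a resonant state is polynomial along unstable horospheres, but we keep the whole polynomial and homogenise it to degree $m$. This gives a distribution on the light cone with values in a finite dimensional representation. For large $m$ its weight lies in the half-plane where the scalar Poisson transform is bijective, and Theorem~\ref{thm:ambient} follows. (Shifting a parameter by means of a finite dimensional representation is the idea behind the translation principle of representation theory.)

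It remains to separate the bands. Traces are removed using the surjectivity of the horospherical Laplacian on resonant states. On the trace-free solutions, $\iota$ and the symmetric differential generate an action of $\mathfrak{sl}_2$, which gives (i). To obtain (ii) we compute the cokernel of $\iota$. Its dual consists of conformal Killing tensors with distributional coefficients, which we classify. For even $n$ they can be supported at infinity, which is why $\partial\overline X$ enters $b_{p,q}$.

Sections~\ref{sec:tensors} and~\ref{sec:hyp} set up tensors on Minkowski space and solve the Killing equations that we need. Section~\ref{sec:ruelle} concerns Ruelle resonant states, and Section~\ref{sec:quantum} quantum resonant states and their duals. Section~\ref{sec:poisson} proves Theorem~\ref{thm:ambient}. Section~\ref{sec:coker} contains the main calculation, that of the cokernel of $\iota$. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and the corollaries.

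\section{Symmetric Tensors}\label{sec:tensors}

\subsection{Operators on Minkowski space}
Write $\langle x,x\rangle=-x_0^2+x_1^2+\dots+x_{n+1}^2$ and $Q(x)=-\langle x,x\rangle$. Let $V^+$ be the open future cone and $\Hn=V^+\cap\{Q=1\}$. For $U\subset\Sn$ put $\cN_U=\{\tau(1,y)\mid\tau>0,\ y\in U\}$, and let $\cN=\cN_{\Sn}$.

A symmetric tensor of \emph{rank} $m$ is a function $h(x,w)$ which is a homogeneous polynomial of degree $m$ in $w\in\C^{n+2}$. It is \emph{log-homogeneous of degree} $a$ if it is annihilated by a power of $E-a$, where $E=\sum x_i\partial_{x_i}$. We use the operators
\begin{gather*}
\Box=\langle\partial_x,\partial_x\rangle,\qquad \delta=\langle\partial_x,\partial_w\rangle,\qquad \Lambda=\langle\partial_w,\partial_w\rangle,\\
\dd=\textstyle\sum w_i\partial_{x_i},\qquad \iota=\sum x_i\partial_{w_i},\qquad \ve=\langle x,w\rangle,\qquad \LL=\langle w,w\rangle .
\end{gather*}
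Up to normalisation, $\delta$, $\Lambda$ and $\dd$ are the divergence, the trace and the symmetric differential. This calculus is standard in invariant theory \cite{How} and in the theory of higher spin fields \cite{Fro}. The operators $\Box,\delta,\Lambda$ commute, and
\begin{equation}\label{eq:comm}
\begin{aligned}
&[\Box,\iota]=2\delta, &&[\delta,\iota]=\Lambda, &&[\Lambda,\iota]=0,\\
&[\Box,\dd]=0, &&[\delta,\dd]=\Box, &&[\Lambda,\dd]=2\delta,\\
&[\Box,\ve]=2\dd, &&[\dd,\ve]=\LL, &&[\dd,Q]=-2\ve.
\end{aligned}
\end{equation}
For a function $g$ of one variable,
\begin{equation}\label{eq:radial}
\Box(g(Q)h)=g(Q)\Box h-4\big(Qg''(Q)+g'(Q)(E+\tfrac n2+1)\big)h .
\end{equation}
On rank $m$ we have $[\iota,\dd]=E-m$, and by induction
\begin{equation}\label{eq:sl2}
\iota^{j+1}\dd-\dd\iota^{j+1}=(j+1)\,\iota^j(E-m+j).
\end{equation}
Hence, if $\phi$ has rank $m$ and $\dd\phi=0$,
\begin{equation}\label{eq:product}
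\dd^k\iota^k\phi=k!\prod_{j=0}^{k-1}(m-j-E)\phi .
\end{equation}
The left side vanishes for $k=m+1$. So \emph{a non-zero log-homogeneous $\phi$ of rank $m$ with $\dd\phi=0$ is homogeneous, with degree in $\{0,\dots,m\}$}.

Let $S_m$ be the part of degree $m$ of $\C[w]/(\LL)$. The invariant pairing of polynomials for which $\langle a,w\rangle$ is the transpose of $\sum a_i\partial_{w_i}$ makes $S_m$ dual to the trace-free polynomials of degree $m$. The ring $\C[w]/(\LL)$ is an integral domain, so $\ve:S_{m-1}\to S_m$ is injective at each $x\neq0$. Thus
\[
T_m:=S_m/\ve S_{m-1}
\]
is a vector bundle over $\Rono\setminus0$. Its fibre at $x$ consists of polynomials on $x^\perp$ modulo $\LL$. In particular $T_m|_{\Hn}$ is the bundle of trace-free symmetric $m$-tensors on $\Hn$.

The operators $\Box,\dd,\ve$ act on $S_m$-valued distributions. By \eqref{eq:comm}, $\dd$ acts on sections of $T_m$ and there commutes with functions of $Q$. It therefore restricts to $\Hn$ and to $\cN$. Over $\cN$ the operator $\iota$ acts as well, since it preserves the ideal $(Q,\ve,\LL)$, and \eqref{eq:product} and its consequence remain valid there.

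\subsection{Killing equations}
We realise $F_{p,q}$ as the space of polynomials $P(x,w)$, of degree $q$ in $x$ and $p$ in $w$, annihilated by $\Box,\delta,\Lambda,\dd$. These are pairwise inequivalent irreducible representations of $\mathrm O(n+2,\C)$. For $n\ge3$, $F_{p,q}$ is the representation of $\mathrm{SO}(n+2)$ of highest weight $(p,q,0,\dots)$. For $n=2$ and $q\ge1$ it is the sum of those of highest weights $(p,\pm q)$, and has dimension $2(p+q+1)(p-q+1)$.

We use the following bound of Branson, \v Cap, Eastwood, and Gover \cite[Section 2]{BCEG}. On a connected oriented Riemannian manifold of dimension $\ell\ge3$, consider a linear differential operator of order $k+1$ from trace-free symmetric $q$-tensors to trace-free symmetric $(q+k+1)$-tensors, whose symbol is the trace-free symmetric product. Then its kernel has dimension at most that of the representation of $\mathrm{SO}(\ell+2)$ of highest weight $(q+k,q,0,\dots)$. The symbol is injective, so distributional solutions are smooth.

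\begin{lemma}\label{lem:killing}
\begin{enumerate}
\item[(a)] An $S_m$-valued distribution on a connected open subset of $\Rono$ which is annihilated by $\dd$ is a polynomial.
\item[(b)] Let $U\subset\Sn$ be open, connected and non-empty, and let $0\le q\le p$. Restriction maps $F_{p,q}$ injectively to the distributional sections of $T_p$ over $\cN_U$ which are homogeneous of degree $q$ and annihilated by $\dd$. If $n\ge3$ the map is bijective.
\item[(c)] Restriction maps $\bigoplus_{q=0}^pF_{p,q}$ bijectively to the distributional sections of $T_p$ over $\Hn$ annihilated by $\dd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator has constant coefficients and its symbol is injective at every non-zero complex covector. By the Nullstellensatz, the maximal minors of the symbol generate an ideal containing all monomials of some degree. All derivatives of that order of a solution therefore vanish.

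(b) If $P$ restricts to zero then, by analytic continuation, $P(x,w)=0$ whenever $x,w$ span an isotropic subspace of $\C^{n+2}$. Such $P$ form an invariant subspace. It does not contain the element
\[
\langle a,w\rangle^{p-q}\big(\langle a,w\rangle\langle b,x\rangle-\langle b,w\rangle\langle a,x\rangle\big)^q
\]
of $F_{p,q}$, where $a,b$ span an isotropic plane. So it is zero.

Let $\phi$ be a solution, and put $k=p-q$ and $\psi=\iota^k\phi$. By \eqref{eq:product}, $\dd^k\psi=(k!)^2\phi$, so $\psi$ determines $\phi$ and $\dd^{k+1}\psi=0$. By \eqref{eq:sl2}, $\dd\iota\psi=0$. As $\iota\psi$ has rank $q-1$ and degree $p+1$, it vanishes. Hence $\psi(x,\cdot)$ is a polynomial on $x^\perp/\C x$ modulo $\LL$. Being homogeneous in $x$, $\psi$ amounts to a trace-free symmetric $q$-tensor on $U$. In a flat chart this tensor is
\[
\psi_0(y,\eta)=\psi\big(\sigma(y),(\eta\cdot\partial_y)\sigma(y)\big),\qquad \sigma(y)=\big(\tfrac{1+|y|^2}2,\,y,\,\tfrac{1-|y|^2}2\big).
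\]
Since $(\eta\cdot\partial_y)^2\sigma$ is a multiple of $\eta\cdot\eta$, the equation $\dd^{k+1}\psi=0$ reads
\begin{equation}\label{eq:flat}
(\eta\cdot\partial_y)^{k+1}\psi_0=0\mod\eta\cdot\eta .
\end{equation}
For $n\ge3$ the bound above shows that the solutions have dimension at most $\dim F_{p,q}$.

(c) By analytic continuation the kernel of restriction is $\mathrm O(n+2,\C)$-invariant, so it is a sum of some of the $F_{p,q}$. An element of $F_{p,q}$ which vanishes in $T_p$ over $\Hn$ vanishes over $V^+$, hence over $\cN$, and is zero by (b). So restriction is injective. The bound above, with $\ell=n+1$ and $k=0$, is the dimension of the representation $(p,p,0,\dots)$ of $\mathrm{SO}(n+3)$. By the branching rule this equals $\sum_{q=0}^p\dim F_{p,q}$.
\end{proof}

\section{Hyperbolic Space}\label{sec:hyp}

\subsection{The cone over a convex cocompact quotient}
Let $K_\Gamma\subset\Sn$ be the limit set and $\Omega_\Gamma$ its complement, so that $\widetilde M=V^+\cup\cN_{\Omega_\Gamma}$. If $X$ is open then $K_\Gamma$ has empty interior. Put $M=\Gamma\backslash\widetilde M$. Its quotient by dilations is the compact manifold $\overline X$, with the smooth structure of the projective model.

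Fix a smooth positive function $t$ on $M$, homogeneous of degree $1$. Then $\mu=Q/t^2$ defines the boundary of $\overline X$, and $\rho=\sqrt\mu$ equals $1/t$ on $X=\{Q=1\}$. The smooth tensors on $\overline X$ are those called even in \cite{Had17,Had20}. Indeed, the point of height $\rho_0$ above $y$ in the upper half-space spans the ray through $(1+|y|^2+\rho_0^2,\,2y,\,1-|y|^2-\rho_0^2)$, so $(\rho_0^2,y)$ are smooth coordinates.

Let $\cC_m(a)$ be the space of $\Gamma$-invariant tensors of rank $m$, smooth on $\widetilde M$ and log-homogeneous of degree $a$. Its elements are the finite sums $\sum_jt^a(\log t)^jh_j$ with $h_j$ smooth, invariant and homogeneous of degree $0$.

\begin{lemma}\label{lem:growth}
The components of $h\in\cC_m(a)$ are $O(x_0^{c})$ on $\Hn$ for some $c$. If $h$ is homogeneous and $\Re a\le0$, one may take $c=2m$.
\end{lemma}

\begin{proof}
The Dirichlet domain centred at $e_0=(1,0,\dots,0)$ has compact closure in $\Hn\cup\Omega_\Gamma$. On this domain $t$ is therefore comparable to $x_0$, and the components of the $h_j$ are bounded. Write $x=\gamma x'$ with $x'$ in the domain. Then $d(e_0,x')\le d(e_0,x)$ and $d(e_0,\gamma e_0)\le2d(e_0,x)$, so $1\le x_0'\le x_0$ and $\|\gamma^{-1}\|=O(x_0^2)$. Now use $h(x,w)=h(x',\gamma^{-1}w)$.
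\end{proof}

\subsection{Invariant solutions at infinity}

\begin{lemma}\label{lem:boundary}
Let $X$ be open, $n$ even, $0\le q\le p$, and $(n,q)\ne(2,0)$. Consider the $\Gamma$-invariant distributional sections of $T_p$ over $\cN_{\Omega_\Gamma}$ which are homogeneous of degree $q$ and annihilated by $\dd$. Over each component of $\Omega_\Gamma$ such a section is given by an element of $F_{p,q}$, and these sections form a space of dimension $b_{p,q}$.
\end{lemma}

\begin{proof}
For $n\ge4$ this is Lemma~\ref{lem:killing}(b), since $H^0(\partial\overline X;F_{p,q})$ is the space of equivariant locally constant maps $\Omega_\Gamma\to F_{p,q}$.

Let $n=2$, $q\ge1$ and $k=p-q$. It suffices to show that each section comes from a single element of $F_{p,q}$, which is then invariant by injectivity of restriction. With $z=y_1+iy_2$, write the tensor in \eqref{eq:flat} as $\psi_0=\psi_+(\eta_1+i\eta_2)^q+\psi_-(\eta_1-i\eta_2)^q$. The equation becomes $\partial_z^{k+1}\psi_+=\partial_{\bar z}^{k+1}\psi_-=0$. We discuss $\psi_-$, the case of $\psi_+$ being conjugate. A M\"obius map $\gamma z=(az+b)/(cz+d)$ with $ad-bc=1$ satisfies $\gamma\sigma(z)=|\gamma'(z)|^{-1}\sigma(\gamma z)$. So pull-back by $\gamma$ replaces $\psi_-$ with
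\begin{equation}\label{eq:law}
(cz+d)^{p+q}\,\overline{(cz+d)}^{\,k}\,\psi_-(\gamma z).
\end{equation}
Write $\psi_-=\sum_{l=0}^k\Psi_l(z)\bar z^l$ with $\Psi=(\Psi_0,\dots,\Psi_k)$ holomorphic. Invariance gives $\Psi(z)=(cz+d)^{p+q}B_\gamma\Psi(\gamma z)$ with constant invertible matrices $B_\gamma$.

Suppose $\Gamma$ is non-elementary, and place $\infty$ in $K_\Gamma$. A component $U$ of $\Omega_\Gamma$ is a hyperbolic domain, so its quotient $Y$ by its stabiliser is a compact surface of genus at least two. Suppose the values of $\Psi$ on $U$ span a space of dimension $j\ge1$. This space is preserved by the $B_\gamma$ of the stabiliser, and the Wronskian $\Psi\wedge\Psi'\wedge\dots\wedge\Psi^{(j-1)}$ is not identically zero. By the transformation law, its square is a holomorphic section of the product of a flat line bundle with $(TY)^{\otimes e}$, where $e=j(p+q+1-j)$. Since $j\le k+1$ we have $e\ge2qj>0$. The bundle thus has negative degree, a contradiction. Hence $\psi_-=0$.

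If $\Gamma$ is trivial, regularity at $\infty$ and \eqref{eq:law} show that $\psi_-$ is a polynomial of degree at most $p+q$ in $z$ and at most $k$ in $\bar z$. The pairs $(\psi_+,\psi_-)$ so described form a space of dimension $2(p+q+1)(k+1)=\dim F_{p,q}$, so all of them come from $F_{p,q}$. Finally let $\Gamma$ be generated by $z\mapsto\nu z$ with $|\nu|\ne1$. Expand $\psi_-$ on $\C\setminus0$ in monomials $z^i\bar z^l$ with $i\in\mathbb Z$ and $0\le l\le k$. Taking moduli in \eqref{eq:law} shows that only $i+l=p$ can occur. So $\psi_-$ is again a polynomial of the above type.
\end{proof}

\section{Ruelle Resonances}\label{sec:ruelle}

Points of $S\Hn$ are pairs $(x,\xi)$ with $x\in\Hn$ and $\xi\perp x$ a unit vector. Let $E^n,E^s,E^u$ be the neutral, stable and unstable bundles of the flow $\varphi_t$. Let $K_\pm\subset SX$ be the image of $\{x\mp\xi\in\cN_{K_\Gamma}\}$, and let $\Pi_{\lambda_0}$ be the residue of $(A+\lambda)^{-1}$ at $\lambda_0$. We use the following facts from \cite[Theorems 1 and 2]{DG}, see also \cite[Section 4]{Had20}.

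\begin{itemize}
\item $\Res_{A,0}(\lambda_0)$ is the space of distributions which are supported in $K_+$, have wave front set in the annihilator of $E^n\oplus E^u$, and are killed by a power of $A+\lambda_0$.
\item The range of the transpose of $\Pi_{\lambda_0}$ has the same description, with $K_-$, $E^s$, $-A$ in place of $K_+$, $E^u$, $A$.
\item The same holds for $A$ acting by parallel transport on tensor powers of the bundle $\xi^\perp$. There are no resonances with $\Re\lambda_0>0$.
\end{itemize}

\subsection{Polynomials on horospheres}
Put $\zeta=x-\xi\in\cN$. The fibres of $(x,\xi)\mapsto\zeta$ are the unstable leaves, and the fibre over $\zeta$ is the horosphere $\{x\in\Hn\mid\langle x,\zeta\rangle=-1\}$. It is a Euclidean space. Let $\nabla_-$ and $\Delta_-$ be the flat derivative and the Laplacian along these fibres. They satisfy $[A,\nabla_-]=-\nabla_-$ and $[A,\Delta_-]=-2\Delta_-$.

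Let $\mathrm{Bd}_m(b)$ be the space of $\Gamma$-invariant distributions $\omega(\zeta,w)$ on $\cN$, of rank $m$ in $w$ and log-homogeneous of degree $b$ in $\zeta$, which are supported in $\cN_{K_\Gamma}$ and satisfy $\sum\zeta_i\partial_{w_i}\omega=0$.

\begin{lemma}\label{lem:poly}
If $\Re\lambda_0+m+1>0$, the formula $u(x,\xi)=\omega(x-\xi,x)$ defines an isomorphism $\mathrm{Bd}_m(\lambda_0+m)\to\Res_{A,0}(\lambda_0)$. It takes $m-E_\zeta$ to $A$. Moreover $\Delta_-u=0$ if and only if $\Lambda\omega=0$.
\end{lemma}

\begin{proof}
The horosphere over $\zeta$ projects isometrically onto the affine hyperplane $\langle\cdot,\zeta\rangle=-1$ of $\Rono/\R\zeta$. So its polynomials of degree at most $m$ are the restrictions of unique homogeneous polynomials of degree $m$ on $\Rono/\R\zeta$. The formula thus identifies the distributions $u$ with $\nabla_-^{m+1}u=0$ and the $\omega$ of rank $m$ with $\sum\zeta_i\partial_{w_i}\omega=0$. In a null frame containing $\zeta$, the operator $\Lambda$ is the Euclidean Laplacian of $\zeta^\perp/\R\zeta$ plus a term containing the derivative along $\zeta$. This proves the last assertion. The flow sends $(x,\zeta)$ to $(e^tx-\zeta\sinh t,\,e^{-t}\zeta)$, so $u\circ\varphi_t=e^{mt}\omega(e^{-t}\zeta,x)$. This proves the second.

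If $u\in\Res_{A,0}(\lambda_0)$, then $\nabla_-^{m+1}u$ is a tensor valued generalised resonant state at $\lambda_0+m+1$, so it vanishes. The corresponding $\omega$ lies in $\mathrm{Bd}_m(\lambda_0+m)$. Conversely, an element of that space gives an invariant $u$ which is supported over $K_+$, smooth along unstable leaves, and killed by a power of $A+\lambda_0$. Its wave front set therefore annihilates $E^n\oplus E^u$.
\end{proof}

\subsection{The horospherical Laplacian}

\begin{proposition}\label{prop:onto}
The map $\Delta_-:\Res_{A,0}(\lambda_0)\to\Res_{A,0}(\lambda_0+2)$ is surjective, unless $X$ is compact and $\lambda_0=-2$. In that case its cokernel has dimension one.
\end{proposition}

\begin{proof}
For $\Re\lambda>0$ and $f\in C_c^\infty(SX)$ we have $(A+\lambda)^{-1}f=\int_0^\infty e^{-\lambda t}f\circ\varphi_{-t}\,dt$. Hence $\Delta_-(A+\lambda)^{-1}=(A+\lambda+2)^{-1}\Delta_-$, and by continuation $\Delta_-\Pi_{\lambda_0}=\Pi_{\lambda_0+2}\Delta_-$.

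Let $\ell$ be a linear form on $\Res_{A,0}(\lambda_0+2)$ which vanishes on the image. The distribution $v=\ell\circ\Pi_{\lambda_0+2}$ determines $\ell$. As $\Delta_-$ is symmetric for the Liouville measure, $\Delta_-v=0$. So the wave front set of $v$ annihilates $E^u$. It also annihilates $E^n\oplus E^s$, and therefore $v$ is smooth.

If $X$ is open, $K_-$ has empty interior and $v=0$. If $X$ is compact, $v$ is a generalised eigenfunction of the skew-adjoint operator $A$ on $L^2$, hence an eigenfunction. The flow is mixing, so $v\ne0$ forces $v$ to be constant and $\lambda_0=-2$. Finally $1\in\Res_{A,0}(0)$ is not in the image, since $\Delta_-u$ has integral zero.
\end{proof}

\section{Quantum Resonances}\label{sec:quantum}

\subsection{Vasy's operator}
Invariant tensors of rank $m$ which are homogeneous of degree $0$ are the sections of a flat bundle over $\overline X$. Vasy's operator is the family $t^{2-a}\Box\,t^a$ acting on the smooth sections of this bundle.

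\begin{proposition}\label{prop:vasy}
This family has an inverse which is meromorphic in $a\in\C$, with poles of finite rank.
\end{proposition}

\begin{proof}
First, the operator is injective for $a=-s$ with $s>n+2m$. Indeed, a component $f$ of a homogeneous solution satisfies $\nabla^*\nabla f=s(n-s)f$ on $\Hn$. Its mean over the sphere of radius $R$ about $x$ is $f(x)$ times the spherical function, which is asymptotic to a positive multiple of $e^{(s-n)R}$. Lemma~\ref{lem:growth} then gives $f(x)=0$.

If $X$ is compact, the family is elliptic with scalar principal symbol, and analytic Fredholm theory applies. If $X$ is open, we use \cite[Section 7]{Had17}, which is based on \cite{Vas} and recalled in \cite[Section 5.1]{Had20}. It states that the family, extended to a slightly larger manifold, has a meromorphic inverse with poles of finite rank, taking compactly supported smooth sections to smooth sections. Composing with a continuous extension operator and with restriction gives a right inverse over $\overline X$. By injectivity it is a left inverse for generic real $a\ll0$, hence for all $a$ by continuation.
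\end{proof}

The inverse preserves trace-free tensors, since $\Box$ commutes with the projection onto them. We put
\[
\cW_m(a)=\cC_m(a)\cap\ker\Box\cap\ker\Lambda,\qquad \cK_m(a)=\cW_m(a)\cap\ker\delta .
\]
By \eqref{eq:comm}, $\dd$ maps $\cK_m(a)$ to $\cK_{m+1}(a-1)$, and $\iota$ maps $\cK_{m+1}(a-1)$ to $\cK_m(a)$. Also $\Box h=\iota h=0$ implies $\delta h=0$ and then $\Lambda h=0$. So
\begin{equation}\label{eq:O}
\cO_m(s)=\cK_m(-s)\cap\ker\iota .
\end{equation}
Spaces of negative rank are zero by convention.

\subsection{Dual states}
Let $\cC_m'(b)$ be the space of $\Gamma$-invariant $S_m$-valued distributions on $\Rono\setminus(\cN_{K_\Gamma}\cup0)$ which are supported in $\widetilde M$ and log-homogeneous of degree $b$. Put $\cW_m'(b)=\cC_m'(b)\cap\ker\Box$. For open $X$ the domain is connected and these distributions vanish on an open set. So Lemma~\ref{lem:killing}(a) gives
\begin{equation}\label{eq:dinj}
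\dd\text{ is injective on }\cC'_m(b)\text{ if $X$ is open.}
\end{equation}

Let $h\in\cC_m(a)$ be trace-free and $v\in\cC_m'(-n-2-a)$, both homogeneous. Set
\[
(h,v)=\int_M\vartheta(t)\,h\cdot v\,dx,\qquad \vartheta\in C_c^\infty(0,\infty),\quad\int\vartheta(t)\tfrac{dt}t=1 .
\]
This is the duality between smooth sections and supported distributions on $\overline X$. Integration by parts produces terms with $t\vartheta'$ in place of $\vartheta$, and these vanish by homogeneity. So the transposes of $\Box,\delta,\iota$ are $\Box,-\dd,\ve$. In particular $\Box$ has a meromorphic inverse on homogeneous elements of $\cC'_m$ too.

Since $\res_{z=0}t^zz^{-j-1}=(\log t)^j/j!$, every $h\in\cC_m(a)$ is the residue at $z=0$ of a meromorphic germ $h_z$ of invariant smooth tensors, homogeneous of degree $a+z$. We call $h_z$ a \emph{lift} of $h$. It is unique up to holomorphic germs, and we take it trace-free if $h$ is. Likewise $v\in\cC'_m(b)$ has lifts $v_z$ of degree $b-z$. The operators of Section~\ref{sec:tensors} commute with taking residues.

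Applying $\Box^{-1}$ to lifts shows that $\Box$ maps $\cC_m(a)\cap\ker\Lambda$ onto $\cC_m(a-2)\cap\ker\Lambda$, and $\cC'_m(b)$ onto $\cC'_m(b-2)$. It also shows that $\Res_{\Box,m}(s)$ consists of the residues of $\Box^{-1}f_z$ with $f_z$ holomorphic, so this space is finite dimensional.

Write $\{h_z,v_z\}=\res_{z=0}(h_z,v_z)$. The next lemma is a form of the boundary pairing of \cite[Chapter 6]{Mel}.

\begin{lemma}\label{lem:dual}
The formula $[h,v]=\{\Box h_z,v_z\}$ defines a perfect pairing of $\cW_m(a)$ with $\cW_m'(-n-a)$. For this pairing the transpose of $\delta$ is $-\dd$, and the annihilator of $\cK_m(a)$ is $\dd\cW'_{m-1}(1-n-a)$.
\end{lemma}

\begin{proof}
We have $\{\Box h_z,v_z\}=\{h_z,\Box v_z\}$, and both $\Box h_z$ and $\Box v_z$ are holomorphic. So the value does not depend on the lifts. Suppose $[h,\cdot]=0$. Taking $v_z=\Box^{-1}f_z$ gives $\{h_z,f_z\}=0$ for every holomorphic $f_z$. So $h_z$ is holomorphic and $h=0$. The same argument applies to $v$. The identity $[\delta h,v]=-[h,\dd v]$ is immediate, and the last assertion follows from it.
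\end{proof}

\subsection{Restriction to the hyperbolic manifold}
For a symmetric $m$-tensor $\varphi$ on $X$, let $\varphi_a$ be its extension to the interior of $M$ which is homogeneous of degree $a$ and satisfies $\iota\varphi_a=0$. Then $\varphi_{-s}$ is smooth on $M$ exactly when $\varphi\in\rho^{s-m}C^\infty(\overline X;\mathrm{Sym}^mT^*\overline X)$. The tensor $\varphi$ is trace-free and divergence-free exactly when $\Lambda\varphi_a=\delta\varphi_a=0$. In that case (see \cite[Section 5.1]{Had20})
\[
Q\Box\varphi_{-s}=-(\cA_s\varphi)_{-s},\qquad \cA_s:=\nabla^*\nabla-s(n-s)-m .
\]
Differentiate this in $s$. For $h=\sum_j(\log Q)^j\varphi^{(j)}_{-s}$ with the $\varphi^{(j)}$ trace-free and divergence-free, we find
\begin{equation}\label{eq:wave}
\Box h=0\iff\cA_sh=(2s-n-D)Dh,\qquad D:=E+s,
\end{equation}
where $\cA_s$ acts on each $\varphi^{(j)}$.

\begin{lemma}\label{lem:compare}
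Let $s\notin\frac n2-\N_0$. Restriction to $X$ is an isomorphism from $\cO_m(s)$ to the space of trace-free divergence-free tensors which are killed by a power of $\cA_s$ and are finite sums
\[
\varphi=\sum_j\rho^{s-m}(\log\rho)^j\Psi_j,\qquad\Psi_j\in C^\infty(\overline X;\mathrm{Sym}^mT^*\overline X).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:O} and \eqref{eq:wave}, restrictions have these properties. Since $s\neq\frac n2$, the map $D\mapsto(2s-n-D)D$ has an inverse power series $f$ with $f(0)=0$. So a trace-free divergence-free $\varphi$ killed by a power of $\cA_s$ is the restriction of exactly one solution of \eqref{eq:wave}, namely
\[
h=\sum_j\tfrac1{j!}(\tfrac12\log Q)^j\,(f(\cA_s)^j\varphi)_{-s}.
\]
We must show that $h$ is smooth on $M$ if $\varphi$ has the stated form. In that case $\varphi_{-s}$ is a polynomial in $\log Q$ with coefficients in $\cC_m(-s)$. By \eqref{eq:radial}, $Q\Box$ preserves such polynomials. So $h=\sum_{j\le J}(\log Q)^jh_j$ with $h_j\in\cC_m(-s)$.

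Suppose $J\ge1$. The coefficients of the two highest powers of $\log Q$ in $Q\Box h=0$ show that $\Box h_J$ and $Q\Box h_{J-1}-4J(E+\frac n2)h_J$ vanish to infinite order at $Q=0$. As $s\ne\frac n2$, $h_J$ vanishes at $Q=0$. If $h_J=Q^ih'$ with $i\ge1$, then $h'$ has degree $-s-2i$ and
\[
\Box h_J=-4iQ^{i-1}(E+\tfrac n2+i)h'+O(Q^i).
\]
As $s\neq\frac n2-i$, $h'$ vanishes at $Q=0$. Thus $h_J$ vanishes to infinite order, and $(\log Q)^Jh_J$ can be absorbed in $h_0$. Induction on $J$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:poles}
For $s\in\frac n2-\N$, the space $\cO_m(s)$ can be larger than the range of the residue of the resolvent on $X$. For example $1\in\cO_0(0)$ on $\mathbb H^3$, where the resolvent has no poles. This is analogous to the difference between resonances and scattering poles, which is governed by the conformal Laplacians of $\partial\overline X$ \cite{Gui}.
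\end{remark}

\section{Boundary Distributions and the Poisson Operator}\label{sec:poisson}

Let $\Re s>\frac n2$. For a distribution $\omega$ on $\cN$ which is log-homogeneous of degree $s-n$, define
\[
\cP\omega(x)=\int_{\cN}e^{\langle x,\zeta\rangle}\omega(\zeta)\,d\zeta,\qquad x\in V^+ .
\]
Here $d\zeta=\tau^{n-1}d\tau\,dy$, for $\zeta=\tau(1,y)$, is the invariant measure. The operator $\cP$ commutes with $\mathrm{SO}_0(1,n+1)$, and
\begin{equation}\label{eq:P}
\Box\cP=0,\qquad(E+s)\cP=\cP(s-n-E_\zeta),\qquad\delta\cP=\cP\textstyle\sum\zeta_i\partial_{w_i},
\end{equation}
where in the last identity $\cP$ acts on the components of tensors. If $\omega=\tau^{s-n}\omega_0(y)$ and $\Gam$ is Euler's function, then
\begin{equation}\label{eq:poisson}
\cP\omega(x)=\Gam(s)\int_{\Sn}(-\langle x,(1,y)\rangle)^{-s}\omega_0(y)\,dy .
\end{equation}
On $\Hn$ this is the scalar Poisson transform. For $\Re s>\frac n2$ it is a bijection from $\mathcal D'(\Sn)$ onto the solutions of $\nabla^*\nabla f=s(n-s)f$ which are bounded by a power of $x_0$ \cite{OS}, \cite[Theorem 12.2]{BS}. The induction in the next proof is modelled on the treatment of Jordan blocks in \cite{GHW18,Had20}.

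\begin{lemma}\label{lem:poisson}
Let $\Re s>\frac n2$. Then $\cP$ is a bijection from the log-homogeneous distributions of degree $s-n$ on $\cN$ onto the log-homogeneous solutions $h$ of $\Box h=0$ on $V^+$, of degree $-s$, for which every $(E+s)^jh$ is bounded on $\Hn$ by a power of $x_0$. For $U\subset\Sn$ open, $\omega$ vanishes on $\cN_U$ if and only if $\cP\omega$ extends smoothly to $V^+\cup\cN_U$.
\end{lemma}

\begin{proof}
In general $\cP\omega$ is a sum of $s$-derivatives of integrals \eqref{eq:poisson}. This gives the growth bound. It also gives smoothness up to $\cN_U$ when $\omega$ vanishes there, since $\langle x,(1,y)\rangle\ne0$ for $x\in V^+\cup\cN_U$ and $y\notin U$.

For homogeneous $\omega$ and $h$, bijectivity is the theorem just quoted. Moreover $1-r\,\theta\cdot y=1-r+\frac r2|\theta-y|^2$ for $\theta,y\in\Sn$. Rescaling $\theta-y$ by $\sqrt{1-r}$ shows that, as $r\to1^-$,
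\[
(1-r)^{s-\frac n2}\,\cP\omega(1,r\theta)\longrightarrow(2\pi)^{\frac n2}\Gam(s-\tfrac n2)\,\omega_0(\theta)
\]
uniformly when $\omega_0$ is smooth. The kernels are symmetric and commute with rotations. So the convergence holds in $C^\infty$ for smooth $\omega_0$, and by duality in $\mathcal D'$ for all $\omega_0$. Hence $\omega_0|_U=0$ if $\cP\omega$ is smooth up to $\cN_U$.

For the general case put $D=E+s$ and $D'=s-n-E_\zeta$, so that $D\cP=\cP D'$. A non-zero kernel of $\cP$ would be $D'$-stable and so contain a non-zero homogeneous element. Thus $\cP$ is injective. Now argue by induction on the least $j$ with $D^jh=0$. We have $Dh=\cP\omega_1$, and $\omega_1$ vanishes on $\cN_U$ if $h$ is smooth up to $\cN_U$. Integrating in $\log\tau$ gives $\omega_2$ with $D'\omega_2=\omega_1$ and no larger support. Then $h-\cP\omega_2$ is homogeneous, and the homogeneous case completes the proof.
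\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
We have $\Re s>n-1\ge\frac n2$. Apply $\cP$ to components. By Lemma~\ref{lem:poisson} and \eqref{eq:P}, it maps $\mathrm{Bd}_m(s-n)$ injectively to $\Res_{\Box,m}(s)\cap\ker\delta$. Conversely, let $h$ lie in the latter space. By Lemmas~\ref{lem:growth} and~\ref{lem:poisson}, $h=\cP\omega$ with $\omega$ supported in $\cN_{K_\Gamma}$. Injectivity of $\cP$ at $s$ shows that $\omega$ is $\Gamma$-invariant, and injectivity at $s+1$ shows that $\sum\zeta_i\partial_{w_i}\omega=0$. Compose with Lemma~\ref{lem:poly}. Both $A+\lambda_0$ and $E+s$ correspond to $s-n-E_\zeta$.
\end{proof}

Put $\cH(\lambda)=\Res_{A,0}(\lambda)\cap\ker\Delta_-$. Since $\cP$ commutes with $\Lambda$, the last assertion of Lemma~\ref{lem:poly} gives
\begin{equation}\label{eq:H}
\cH(\lambda)\simeq\cK_m(-\lambda-n-m)\qquad\text{whenever }\Re\lambda+m+1>0 .
\end{equation}

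\section{Contraction with the Euler Field}\label{sec:coker}

In view of \eqref{eq:O} and \eqref{eq:H}, we study the maps
\[
\iota:\cK_{p+1}(a-1)\to\cK_p(a).
\]

\subsection{Regular weights}

\begin{lemma}\label{lem:regular}
If $a\notin\{0,1,\dots,p\}$, then $\iota\dd$ is invertible on $\cK_p(a)$. Consequently $\iota$ is surjective, $\dd$ is injective, and $\cK_{p+1}(a-1)=\cO_{p+1}(1-a)\oplus\dd\cK_p(a)$.
\end{lemma}

\begin{proof}
Suppose $\iota\dd h=0$ with $h\ne0$, and let $j\le p$ be maximal with $\iota^jh\ne0$. By \eqref{eq:sl2}, $0=\iota^j(E-p+j)h=(E-p)\iota^jh$. As $\iota^jh$ has degree $a+j$, we get $a=p-j$, which is excluded. So $\iota\dd$ is an injective endomorphism of a finite dimensional space.
\end{proof}

\subsection{Exceptional weights}
Fix integers $0\le q\le p$, and let $Z_{p,q}$ be the cokernel of $\iota:\cK_{p+1}(q-1)\to\cK_p(q)$. Define
\[
\cB=\{\beta\in\cC_p'(2-n-q)\mid 2\dd\beta=\ve\Box\beta\},
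\]
and let $\overline\cB$ be the image of $\cB$ in the distributional sections of $T_p$.

\begin{lemma}\label{lem:cokerdual}
The map $\beta\mapsto[\,\cdot\,,\frac12\Box\beta]$ induces a surjection $\overline\cB\to Z_{p,q}^*$. It is an isomorphism if $X$ is open.
\end{lemma}

\begin{proof}
Applying $\Box$ to the equation defining $\cB$ gives $\ve\Box^2\beta=0$. So $\Box\beta\in\cW'_p(-n-q)$ for $\beta\in\cB$.

Now take any $v\in\cW_p'(-n-q)$ and any $\beta\in\cC'_p(2-n-q)$ with $\Box\beta=2v$. Such a $\beta$ exists since $\Box$ is surjective. By \eqref{eq:comm}, $\ve v-\dd\beta\in\cW'_{p+1}(1-n-q)$. Choose lifts with $\Box\beta_z=2v_z$. For $h\in\cK_{p+1}(q-1)$,
\begin{align*}
[\iota h,v]&=\{\iota\Box h_z+2\delta h_z,v_z\}=\{\Box h_z,\ve v_z\}+\{\delta h_z,\Box\beta_z\}\\
&=\{\Box h_z,\ve v_z-\dd\beta_z\}=[h,\ve v-\dd\beta].
\end{align*}
By Lemma~\ref{lem:dual}, $v$ annihilates the image of $\iota$ if and only if $\ve v-\dd\beta=\dd\beta'$ with $\beta'\in\cW_p'(2-n-q)$. Replacing $\beta$ by $\beta+\beta'$, we see that this means $v\in\frac12\Box\cB$. Using Lemma~\ref{lem:dual} once more,
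\begin{equation}\label{eq:Z}
Z_{p,q}^*=\Box\cB\,/\,\dd\cW'_{p-1}(1-n-q).
\end{equation}

For $\eta\in\cC'_{p-1}(1-n-q)$ we have $(2\dd-\ve\Box)\ve\eta=-\ve^2\Box\eta$. As $\ve$ is an injective bundle map, the kernel of $\cB\to\overline\cB$ is $\ve\cW'_{p-1}(1-n-q)$. On this kernel $\frac12\Box(\ve\eta)=\dd\eta$, so the map descends to $\overline\cB$.

Finally let $X$ be open, and suppose $\beta\in\cB$ has $\frac12\Box\beta=\dd\eta$ with $\Box\eta=0$. Then $\beta-\ve\eta$ lies in $\cB\cap\ker\Box$, so it is killed by $\dd$. By \eqref{eq:dinj}, $\beta=\ve\eta$.
\end{proof}

\begin{proposition}\label{prop:coker}
If $X$ is open, then $\dim Z_{p,q}=b_{p,q}$. If $X$ is compact, then $\dim Z_{0,0}=1$ and the other $Z_{p,q}$ vanish.
\end{proposition}

\begin{proof}
We determine $\overline\cB$. Put $\kappa=1-\frac n2-q\le0$, so that elements of $\cB$ have degree $q+2\kappa=2-n-q\le0$.

\emph{Step 1: a radial operator.} Let $\theta$ be a distributional section of $T_p$ with $\dd\theta=0$. Represent it by an $S_p$-valued $\beta$. Then $\dd\beta=\ve v$ for a unique $v$. Let $\cG\theta$ be the class of $\frac14(2v-\Box\beta)$ in $T_p$. It does not depend on $\beta$, since $2v-\Box\beta=-\ve\Box\eta$ when $\beta=\ve\eta$. Elements of $\overline\cB$ are killed by $\dd$ and by $\cG$.

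For $P\in F_{p,l}$ and $\beta=g(Q)P$, we have $v=-2g'(Q)P$, and \eqref{eq:radial} gives
\begin{equation}\label{eq:ode}
\tfrac14(2v-\Box\beta)=\big(Qg''+(\tfrac n2+l)g'\big)P .
\end{equation}
Let $\chi^\alpha=Q_+^\alpha/\Gam(\alpha+1)$, taken to be supported in $\widetilde M$. This family of distributions is entire in $\alpha$. It satisfies $\partial_Q\chi^\alpha=\chi^{\alpha-1}$ and $Q\chi^{\alpha-1}=\alpha\chi^\alpha$, and $\chi^{-1-j}$ is the $j$th derivative of the Dirac mass at $Q=0$. Write $\dot\chi^\alpha=\partial_\alpha\chi^\alpha$. For $P\in F_{p,q}$ and $g=\chi^\alpha$, the right side of \eqref{eq:ode} is $(\alpha-\kappa)P\chi^{\alpha-1}$. Therefore
\begin{equation}\label{eq:model}
(2\dd-\ve\Box)(P\chi^\kappa)=0,\qquad\cG(P\dot\chi^\kappa)=P\chi^{\kappa-1}.
\end{equation}

\emph{Step 2: the interior.} Let $\bar\beta\in\overline\cB$. Over $V^+$ write $\bar\beta=\sum_jQ^{\kappa+q/2}(\log Q)^j\beta_j$ with $\beta_j$ homogeneous of degree $0$. Each $\beta_j$ is killed by $\dd$. By Lemma~\ref{lem:killing}(c), $\bar\beta=\sum_{l=0}^pg_l(Q)$ for unique functions $g_l:(0,\infty)\to F_{p,l}$. They are log-homogeneous of degree $(2-n-q-l)/2$, and by uniqueness their values are $\Gamma$-invariant.

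By \eqref{eq:ode}, $Qg_l''+(\frac n2+l)g_l'=0$. The solutions are spanned by $1$ and $Q^{1-\frac n2-l}$, the latter being replaced by $\log Q$ if $(n,l)=(2,0)$. Comparing degrees gives $g_l=0$ for $l\ne q$, and over $V^+$
\begin{equation}\label{eq:interior}
\bar\beta=PQ^\kappa\quad(\kappa\ne0),\qquad\bar\beta=P+P'\log Q\quad(\kappa=0),
\end{equation}
with $P,P'\in F_{p,q}^\Gamma$.

This settles the compact case. By Borel's density theorem $F_{p,q}^\Gamma=0$ unless $p=q=0$. For $p=q=0$, the functions \eqref{eq:interior} lie in $\cB$ and $\Box\cB=\C Q^{-n/2}$. So $\dim Z_{0,0}=1$ by \eqref{eq:Z}. From now on $X$ is open.

\emph{Step 3: sections supported at infinity.} Let $\theta\ne0$ be an invariant section of $T_p$, log-homogeneous of degree $q+2\kappa$, supported in $\cN_{\Omega_\Gamma}$, with $\dd\theta=0$. Since $\partial\overline X$ is compact, $\theta$ has finite order. So for some negative integer $\alpha$,
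\[
\theta=\phi\chi^\alpha+\phi_1\chi^{\alpha+1}+\dots+\phi_{-1-\alpha}\chi^{-1},\qquad\phi\neq0 .
\]
The coefficients are distributions on $\cN_{\Omega_\Gamma}$, extended smoothly in a transverse variable. The leading coefficient $\phi$ does not depend on the extension. It is invariant and log-homogeneous of degree $q+2\kappa-2\alpha$. As $\dd$ commutes with functions of $Q$ on $T_p$, we have $\dd\phi=0$ over $\cN_{\Omega_\Gamma}$. By \eqref{eq:product}, $\phi$ is homogeneous.

Represent $\theta$ by an $S_p$-valued $\beta$ of the same form. Modulo terms in $\chi^{\alpha},\dots,\chi^{-1}$, equations \eqref{eq:comm} and \eqref{eq:radial} give
\[
v\equiv-2\phi\chi^{\alpha-1},\qquad\Box\beta\equiv-4\big((\alpha+\tfrac n2+E)\phi\big)\chi^{\alpha-1}.
\]
Inserting the degree of $\phi$,
\begin{equation}\label{eq:indicial}
\cG\theta\equiv(\alpha-1+\tfrac n2+q+2\kappa-2\alpha)\,\phi\chi^{\alpha-1}=(\kappa-\alpha)\,\phi\chi^{\alpha-1}.
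\end{equation}

\emph{Step 4: conclusion.} On $V^+$, $\chi^\kappa$ is a non-zero multiple of $Q^\kappa$ if $\kappa\notin-\N$. The same is true of $\dot\chi^\kappa$ if $\kappa\in-\N$, while $\dot\chi^0$ is $\log Q$ plus a constant. So by \eqref{eq:interior}, any $\bar\beta\in\overline\cB$ can be written
\[
\bar\beta=P_0\chi^\kappa+P_1\dot\chi^\kappa+\theta,\qquad P_0,P_1\in F_{p,q}^\Gamma,
\]
with $\theta$ supported in $\cN_{\Omega_\Gamma}$, where $P_1=0$ if $n$ is odd and $P_0=0$ if $\kappa\in-\N$. Then $\dd\theta=0$ and, by \eqref{eq:model},
\[
\cG\theta=-P_1\chi^{\kappa-1}.
\]
Suppose $\theta\ne0$ has leading index $\alpha\ne\kappa$. By \eqref{eq:indicial}, $\cG\theta$ is non-zero with leading index $\alpha-1\neq\kappa-1$, which is impossible. So $\theta=0$ or $\alpha=\kappa$. In both cases $\cG\theta$ has no term in $\chi^{\kappa-1}$, and Lemma~\ref{lem:killing}(b) gives $P_1=0$.

If $\kappa\notin-\N$, that is, if $n$ is odd or $(n,q)=(2,0)$, then $\alpha=\kappa$ cannot occur. So $\bar\beta=P_0\chi^\kappa$. By \eqref{eq:model} and Lemma~\ref{lem:killing}(c), $\overline\cB\simeq F_{p,q}^\Gamma$.

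If $\kappa\in-\N$, then $\bar\beta=\theta$, and every non-zero element of $\overline\cB$ has leading index $\kappa$. So $\bar\beta$ is determined by its coefficient $\phi$ of $\chi^\kappa$, which lies in the space of Lemma~\ref{lem:boundary}. Conversely, an element of that space is given by some $P\in F_{p,q}$ over each component of $\Omega_\Gamma$. By \eqref{eq:model} the distributions $P\chi^\kappa$ over the components form an element of $\cB$.

In both cases $\dim\overline\cB=b_{p,q}$, and Lemma~\ref{lem:cokerdual} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are no resonances with positive real part, so the kernels of the powers of $\Delta_-$ form a finite filtration of $\Res_{A,0}(\lambda_0)$. By Proposition~\ref{prop:onto}, $\Delta_-^k$ identifies $\ker\Delta_-^{k+1}/\ker\Delta_-^k$ with $\cH(\lambda_0+2k)$. Hence
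\begin{equation}\label{eq:filter}
\Res_{A,0}(\lambda_0)\simeq\bigoplus_{k\in\N_0}\cH(\lambda_0+2k).
\end{equation}

Fix $\lambda\in\C$ and put $\nu=-\lambda-n$. By \eqref{eq:H}, $\cH(\lambda)\simeq\cK_l(\nu-l)$ for all large $l$. Consider the chain
\[
\cK_l(\nu-l)\xrightarrow{\ \iota\ }\cdots\xrightarrow{\ \iota\ }\cK_1(\nu-1)\xrightarrow{\ \iota\ }\cK_0(\nu)\longrightarrow0 .
\]
By \eqref{eq:O}, the kernel at rank $r$ is $\cO_r(\lambda+r+n)$.

If $\nu\notin\N_0$, Lemma~\ref{lem:regular} applies at every step and gives
\begin{equation}\label{eq:split}
\cH(\lambda)\simeq\cK_l(\nu-l)=\bigoplus_{r=0}^l\dd^{\,l-r}\cO_r(\lambda+r+n)\simeq\bigoplus_{r=0}^l\cO_r(\lambda+r+n).
\end{equation}
If $\nu\in\N_0$, the same lemma shows that the cokernel at rank $p$ vanishes unless $q=\nu-p$ lies in $\{0,\dots,p\}$. In that case it is $Z_{p,q}$. Counting dimensions, for large $l$,
\begin{equation}\label{eq:count}
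\dim\cH(\lambda)=\sum_{r=0}^l\dim\cO_r(\lambda+r+n)-\sum_{\substack{p\ge q\ge0\\p+q=\nu}}\dim Z_{p,q}.
\end{equation}
Since $\cH(\lambda)$ does not depend on $l$, the space $\cO_r(\lambda+r+n)$ vanishes for large $r$. It vanishes for all $r$ when $\Re\lambda>0$.

Insert \eqref{eq:split} and \eqref{eq:count}, with $\lambda=\lambda_0+2k$, into \eqref{eq:filter}, and put $m=r+2k$. If $\lambda_0\notin-n-\N_0$, only \eqref{eq:split} occurs and we obtain (i). If $\lambda_0=-n-N$, then \eqref{eq:count} occurs for $\nu=N-2k\ge0$, and Proposition~\ref{prop:coker} gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Let $\nu\in\N_0$ and consider the maps $\dd_p=\dd:\cK_p(q)\to\cK_{p+1}(q-1)$, where $q=\nu-p$. By Lemma~\ref{lem:regular}, $\dd_p$ is injective unless $0\le q\le p$. In that case its kernel is $F_{p,q}^\Gamma$ by Lemma~\ref{lem:killing}(a), and we claim that $H^1(\Gamma,F_{p,q})$ injects into $\coker\dd_p$.

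Let $c:\Gamma\to F_{p,q}$ be a cocycle. Choose a smooth function $f$ on $\widetilde M$, homogeneous of degree $0$, whose translates form a locally finite partition of unity. Then $u=-\sum_\gamma(\gamma f)c(\gamma)$ is trace-free and homogeneous of degree $q$, and $\gamma u-u=c(\gamma)$. So $\Box u$ is invariant. Subtracting a trace-free element of $\cC_p(q)$, we arrange $\Box u=0$. Then $\delta u\in\cW_{p-1}(q-1)$. By Lemma~\ref{lem:dual} and \eqref{eq:dinj}, $\delta$ maps $\cW_p(q)$ onto this space, so we may also arrange $\delta u=0$.

Now $\dd u$ is invariant and lies in $\cK_{p+1}(q-1)$. Its class in $\coker\dd_p$ depends only on the class of $c$, and linearly. If it vanishes, we may change $u$ by an element of $\cK_p(q)$ so that $\dd u=0$. Then $u\in F_{p,q}$ by Lemma~\ref{lem:killing}(a), and $c$ is a coboundary. This proves the claim.

For large $l$ it follows that
\begin{align*}
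\dim\cH(-n-\nu)&=\dim\cK_0(\nu)+\sum_{p<l}(\dim\coker\dd_p-\dim\ker\dd_p)\\
&\ge\sum_{\substack{p\ge q\ge0\\p+q=\nu}}\big(\dim H^1(\Gamma,F_{p,q})-\dim H^0(\Gamma,F_{p,q})\big).
\end{align*}
Sum over $\nu=N-2k\ge0$ and use \eqref{eq:filter}. For a free group of rank $g$ each summand equals $(g-1)\dim F_{p,q}$. By Weyl's dimension formula, $\dim F_{p,q}$ is at least a constant times $N^{2n-2}$ when $q$ and $p-q$ are both at least $N/10$. For large $N$ the number of such pairs in $I_N$ is at least a constant times $N^2$, and $I_N$ is never empty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
For compact $X$, Proposition~\ref{prop:onto} replaces \eqref{eq:filter} with
\[
\dim\Res_{A,0}(\lambda_0)=\sum_{k\in\N_0}\dim\cH(\lambda_0+2k)-\mathbf 1_{-2\N}(\lambda_0).
\]
Equations \eqref{eq:split} and \eqref{eq:count} still hold, and by Proposition~\ref{prop:coker} the cokernels contribute $\mathbf 1_{-n-2\N_0}(\lambda_0)$. Finally $\nabla^*\nabla$ is self-adjoint, so a tensor killed by a power of $\cA_s$ is killed by $\cA_s$. Thus \eqref{eq:wave} reduces to $\cA_sh=0$ and $(2s-n-D)Dh=0$. Its solutions are $\varphi_{-s}$ if $s\ne\frac n2$, and $\varphi_{-s}+(\log Q)\varphi'_{-s}$ if $s=\frac n2$, where $\varphi,\varphi'\in\ker\cA_s$ are trace-free and divergence-free.
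\end{proof}

\end{document}
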